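# The Boolean and local dimensions of the Boolean lattice are linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Boolean dimension and the local dimension of the lattice of subsets of an $n$-element set are both $\Theta(n)$. For each, the best previous lower bound was of order $n/\log n$. We also determine, up to a logarithmic factor, the Boolean dimension of every band of consecutive levels and of divisibility on every interval of integers. As a by-product, we determine the order of magnitude of the ordinary dimension of divisibility. The upper bounds for bands and intervals use Haiman's bucketing argument for weighted multiset posets.

## 1. Introduction

The *dimension* $\dim P$ of a finite poset $P$ is the least number of linear extensions whose intersection is $P$. We study three variants.

Given linear orders $L_1,\dots,L_d$ on a set, the *pattern* of an ordered pair $(x,y)$ is $\{t: x\le y\text{ in }L_t\}$. The *Boolean dimension* $\operatorname{bdim}P$ [NP] is the least number of linear orders on $P$, not necessarily extensions, such that the pattern of $(x,y)$ determines whether $x\le y$ in $P$. As in [BHLMM], we include pairs with $x=y$. Excluding them changes the value by at most one.

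A *local realizer* of $P$ is a family of linear extensions of subposets of $P$ with two properties. Every two elements occur together in some member, and $x\le y$ in $P$ if and only if $x\le y$ in every member containing both. The *frequency* of an element is the number of members containing it. Ueckerdt's *local dimension* $\operatorname{ldim}P$ is the least possible maximum frequency. The *relative dimension* $\operatorname{rdim}P$ [DHMST] is the least possible average frequency.

### The Boolean lattice

Let $\mathcal B_n$ be the family of subsets of $[n]$, ordered by inclusion. Its dimension is $n$. For the variants, the following was known.

- Briański, Hodor, La, Micek and Michno [BHLMM] proved
$$n/\log_2(n+1)\le\operatorname{bdim}\mathcal B_n\le\lceil 5n/6\rceil.$$
Their Question 1 asks for the order of magnitude, and they write that they tend to believe it is $o(n)$.
- Kim et al. [K+] proved $\operatorname{ldim}\mathcal B_n=\Omega(n/\log n)$, and Lewis [L] improved the constant. Hodor and Sordyl [HS] proved $\operatorname{ldim}\mathcal B_n<n$ for $n\ge4$. The order of magnitude is recorded as unknown in [DHMST] (September 2026).
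- Dürrschnabel, Hodor, Micek, Stumme and Trotter [DHMST] proved that $\operatorname{rdim}\mathcal B_n$ is $\Omega(\log\log n/\log\log\log n)$ and at most $(2n+1)/3$.

Our main theorem settles the first two problems. It improves the lower bound in the third, but does not settle it.

**Theorem 1.** For every $n\ge1$,
$$\operatorname{bdim}\mathcal B_n>\frac n{43}\qquad\text{and}\qquad \operatorname{ldim}\mathcal B_n>\frac n{67}.$$
Thus both are $\Theta(n)$. Moreover, $\operatorname{rdim}\mathcal B_n=\Omega(\sqrt n/\log n)$.

### Bands and divisibility orders

Let $\mathcal B_n[k,k+r]$ consist of the sets with size between $k$ and $k+r$. For $2\le\kappa\le N$, let $\mathcal D(N,\kappa)$ be the integers in $[N/\kappa,N]$, ordered by divisibility. Put
$$\mathcal D_N=\mathcal D(N,N),\qquad \psi(\kappa)=\frac{\ln\kappa}{\ln\ln\kappa}.$$
Asymptotic statements about $\kappa\to\infty$ are uniform in $N\ge\kappa$.

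Brightwell, Kierstead, Kostochka and Trotter [BKKT] proved $\dim\mathcal B_n[k,k+r]=O(r^2\log n)$. Haiman [H] proved $\dim\mathcal D(N,\kappa)=O(\psi(\kappa)^2\log\kappa)$. Boolean dimension, which neither paper studies, turns out to obey much smaller bounds.

**Theorem 2.** There is an absolute constant $C$ such that:

(a) if $r\ge1$ and $0\le k\le n-r$, then
$$r/43<\operatorname{bdim}\mathcal B_n[k,k+r]\le Cr\ln(en/r);$$

(b) as $\kappa\to\infty$,
$$(1/43-o(1))\,\psi(\kappa)\le\operatorname{bdim}\mathcal D(N,\kappa)\le C\ln\kappa.$$

For ordinary dimension, Lewis and Souza [LS] proved
$$\dim\mathcal D_N\ge(1/16-o(1))\,\psi(N)^2.\tag{1}$$
The best upper bound was $O(\psi(N)^2\log\log\log N)$, due to Souza and Versteegen [SV]. We close this gap, and also the one left in [H].

**Theorem 3.** We have $\dim\mathcal D_N\le(1+o(1))\psi(N)^2$ and $\dim\mathcal D(N,\kappa)=\Theta(\psi(\kappa)^2)$.

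### Method

The key step in [H, Section 4] cuts each of many linear orders into buckets, with a separate bucket width for each order. The widths are then charged to one additive budget shared by all the orders.

For the upper bounds we use Haiman's construction itself, after splitting each weight into pieces of size about one. For the lower bounds we use a similar accounting, applied to arbitrary given orders. Each time a pair stays in the same bucket, the ground set halves. All the orders therefore share one budget of about $n$ halvings. Allowing each order its own $n$ halvings would give only the old bound $n/\log n$. The other ingredients are credited where they appear.

## 2. Proof of Theorem 1

A *rectangle* is a product $X'\times Y'$ of nonempty sets. It *uses* the elements of $X'\cup Y'$.

The following bucketing is Bentley's multidimensional divide-and-conquer [B]. Its efficiency when the number of orders is proportional to the logarithm of the number of points is known from algorithms for vector domination [ILPS, C].

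**Lemma 4.** Let $m,d\ge0$ be integers, and let $X,Y$ be disjoint sets with $|X\cup Y|\le2^{m+1}$. Given $d$ linear orders on $X\cup Y$, we can partition $X\times Y$ into rectangles so that the pattern is constant on each rectangle and each element is used by at most $\binom{m+d}{d}$ rectangles.

*Proof.* We use induction on $m+d$. If $d=0$, there is only one pattern. If $m=0$, there is at most one pair. In both cases at most one rectangle is needed.

Otherwise, cut the last order into an initial bucket and a final bucket, each of size at most $2^m$. This splits $X$ into $X^-,X^+$ and $Y$ into $Y^-,Y^+$.

To each of $X^-\times Y^-$ and $X^+\times Y^+$, apply induction with parameters $(m-1,d)$. On each of $X^-\times Y^+$ and $X^+\times Y^-$ the comparison in the last order is constant, so apply induction with parameters $(m,d-1)$.

Each element takes part in one product of each kind. It is therefore used at most
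$$\binom{m-1+d}{d}+\binom{m+d-1}{d-1}=\binom{m+d}{d}$$
times. ∎

Fix $\lambda>0$. For $\mathcal X,\mathcal Y\subseteq\mathcal B_n$, define
$$\Lambda(\mathcal X,\mathcal Y)=\sum_{\substack{A\in\mathcal X,\ B\in\mathcal Y\\ A\subseteq B}}\lambda^{|B\setminus A|}.$$
In particular, $\Lambda(\mathcal B_n,\mathcal B_n)=(2+\lambda)^n$. The next estimate is of the kind used for rectangle coverings of the disjointness matrix; see [JS].

**Lemma 5.** If $A\subseteq B$ for all $A\in\mathcal X$ and $B\in\mathcal Y$, then
$$\Lambda(\mathcal X,\mathcal Y)\le(1+\lambda^2)^{n/2}\,\frac{|\mathcal X|+|\mathcal Y|}{2}.$$

*Proof.* Let $U$ be the union of the members of $\mathcal X$. Then $A\subseteq U\subseteq B$ for every pair, so
$$\Lambda(\mathcal X,\mathcal Y)=\Big(\sum_{A\in\mathcal X}\lambda^{|U\setminus A|}\Big)\Big(\sum_{B\in\mathcal Y}\lambda^{|B\setminus U|}\Big).$$
By Cauchy–Schwarz, the two factors are at most
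$$|\mathcal X|^{1/2}(1+\lambda^2)^{|U|/2}\quad\text{and}\quad|\mathcal Y|^{1/2}(1+\lambda^2)^{(n-|U|)/2}.$$
The AM–GM inequality finishes the proof. ∎

**Lemma 6.** Let $\mathcal X,\mathcal Y\subseteq\mathcal B_n$. Suppose there are at most $d$ linear orders on $\mathcal X\cup\mathcal Y$ such that, for $(A,B)\in\mathcal X\times\mathcal Y$, the pattern of $(A,B)$ determines whether $A\subseteq B$. Then
$$\Lambda(\mathcal X,\mathcal Y)\le\binom{n+d}{d}(1+\lambda^2)^{n/2}\,\frac{|\mathcal X|+|\mathcal Y|}{2}.$$

*Proof.* Replace $\mathcal X$ and $\mathcal Y$ by disjoint copies. If a set belongs to both, place its $\mathcal X$-copy immediately before its $\mathcal Y$-copy in every order. This preserves all patterns on $\mathcal X\times\mathcal Y$.

Apply Lemma 4 with $m=n$. On each rectangle, inclusion holds for all pairs or for none. Sum the bound of Lemma 5 over the rectangles of the first kind. ∎

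### Boolean dimension

Let $d=\operatorname{bdim}\mathcal B_n$. Lemma 6, with $\mathcal X=\mathcal Y=\mathcal B_n$ and $\lambda=1/2$, gives
$$\binom{n+d}{d}\ge\frac{(5/2)^n}{2^n(5/4)^{n/2}}=(5/4)^{n/2}>e^{0.1115\,n}.\tag{2}$$
On the other hand,
$$\ln\binom{n+d}{d}\le d\big(1+\ln(1+n/d)\big),\tag{3}$$
and the right side is increasing in $d>0$. If $d\le n/43$, it is at most $n(1+\ln44)/43<0.1113\,n$. This contradicts (2).

### Local dimension

Here different pairs are compared in different members of the realizer. We remove this difficulty by a random labelling, in the spirit of the Håstad–Wigderson protocol for sparse disjointness [HW].

**Lemma 7.** Suppose that, in some local realizer of $\mathcal B_n$, every element of $\mathcal G\subseteq\mathcal B_n$ has frequency at most $d$. Then
$$\Lambda(\mathcal G,\mathcal G)\le9^d\binom{n+d}{d}(1+\lambda^2)^{n/2}\,2^n.$$

*Proof.* Let the realizer be $M_1,\dots,M_s$, and put $I(A)=\{j:A\text{ occurs in }M_j\}$. Label each index in $[s]$ *left*, *right* or *shared*, uniformly and independently.

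For $J\subseteq[s]$, let $\mathcal X_J$ consist of those $A\in\mathcal G$ for which the shared indices in $I(A)$ are exactly $J$ and all other indices in $I(A)$ are left. Define $\mathcal Y_J$ in the same way, with right in place of left. The families $\mathcal X_J$ are pairwise disjoint, and so are the families $\mathcal Y_J$.

If $(A,B)\in\mathcal X_J\times\mathcal Y_J$, then $I(A)\cap I(B)=J$ and $|J|\le d$. Hence the orders $M_j$ with $j\in J$ determine inclusion on $\mathcal X_J\times\mathcal Y_J$. By Lemma 6, every labelling satisfies
$$\sum_J\Lambda(\mathcal X_J,\mathcal Y_J)\le\binom{n+d}{d}(1+\lambda^2)^{n/2}\,2^n.\tag{4}$$

A fixed pair $(A,B)\in\mathcal G\times\mathcal G$ lies in some $\mathcal X_J\times\mathcal Y_J$ exactly when the indices in $I(A)\cap I(B)$ are shared, those in $I(A)\setminus I(B)$ are left, and those in $I(B)\setminus I(A)$ are right. This has probability $3^{-|I(A)\cup I(B)|}\ge9^{-d}$. So the left side of (4) has expectation at least $9^{-d}\Lambda(\mathcal G,\mathcal G)$. ∎

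Take $d=\operatorname{ldim}\mathcal B_n$, $\mathcal G=\mathcal B_n$ and $\lambda=1/2$. As in (2), we obtain
$$9^d\binom{n+d}{d}>e^{0.1115\,n}.$$
If $d\le n/67$, then by (3) the logarithm of the left side is at most
$$n(1+\ln9+\ln68)/67<0.1108\,n,$$
a contradiction.

### Relative dimension

Take a local realizer with average frequency $\rho$. Let $\mathcal G$ consist of the elements with frequency at most $d=\lfloor25\rho\rfloor$. By Markov's inequality, $\mathcal G$ omits at most $1/25$ of $\mathcal B_n$.

Put $\lambda=n^{-1/2}$, and choose a pair $A\subseteq B$ with probability $\lambda^{|B\setminus A|}/(2+\lambda)^n$. The set $A$ contains each point independently with probability $1/(2+\lambda)$. The same holds for $B$ with probability $(1+\lambda)/(2+\lambda)$. Relative to the uniform measure, the density of either distribution has second moment
$$\Big(1+\frac{\lambda^2}{(2+\lambda)^2}\Big)^n\le e^{1/4}.$$
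By Cauchy–Schwarz, each of $A,B$ lies outside $\mathcal G$ with probability at most $e^{1/8}/5<1/4$. Hence $\Lambda(\mathcal G,\mathcal G)\ge\frac12(2+\lambda)^n$.

Since $\binom{n+d}{d}\le(n+1)^d$, Lemma 7 gives
$$(9n+9)^d\ge\tfrac12(1+\lambda/2)^n(1+\lambda^2)^{-n/2}=e^{\sqrt n/2-O(1)}.$$
Thus $\rho\ge d/25=\Omega(\sqrt n/\log n)$. This completes the proof of Theorem 1. ∎

## 3. Shifted buckets with split weights

Let $I$ be a finite set, and order $\mathbb Z^I$ coordinatewise. A pair $(x,y)$ *passes* a family of linear extensions if $x\le y$ in every member. The next lemma is Haiman's construction [H, Section 4], scaled to bucket width one.

**Lemma 8.** Let $R\subseteq I$ and $f(x)=\sum_{i\in R}\mu_ix_i$, where all $\mu_i\ge1$. There are three linear extensions of $\mathbb Z^I$ such that every passing pair with $x|_R\ne y|_R$ satisfies $f(y)-f(x)>1/2$.

*Proof.* Let $\prec$ order $\mathbb Z^R$ by the value of $f$, breaking ties lexicographically. The first extension compares restrictions to $R$ by $\prec$. The other two, one for each $\theta\in\{0,1/2\}$, first compare the bucket numbers $\lfloor f(x)+\theta\rfloor$, and within a bucket compare restrictions to $R$ by the reverse of $\prec$. In all three, vectors that agree on $R$ are ordered lexicographically.

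If $x\le y$ coordinatewise and $x|_R\ne y|_R$, then $f(y)\ge f(x)+1$, so $y$ lies in a later bucket for both shifts. Hence all three orders are linear extensions.

Suppose $(x,y)$ passes and $x|_R\ne y|_R$. The first extension gives $x|_R\prec y|_R$. The other two then force $y$ into a later bucket than $x$ for both shifts. So the interval $(f(x),f(y)]$ meets both $\mathbb Z$ and $\mathbb Z+\frac12$, and its length exceeds $1/2$. ∎

The proofs in [BKKT] and [H] use many separate partitions of the coordinates. We instead use a single partition of their total weight, spreading each heavy coordinate over many parts.

**Lemma 9.** Let $W\ge1$, and let $w_i\ge1$ for $i\in I$ satisfy $\sum_ie^{-w_i}\le W$. There is a family of at most $330W$ linear extensions of $\mathbb Z^I$ such that every passing pair with $w\cdot(y-x)\le W$ satisfies
$$\sum_{i:\,x_i\ne y_i}w_i\le12W.$$

*Proof.* Write $w(Z)=\sum_{i\in Z}w_i$, and put $s=\lfloor2W\rfloor$ and $m=55s$. Cut each weight $w_i$ into $\lfloor w_i\rfloor$ equal pieces. There are at least $w_i/2$ pieces, each of size at least one. Throw all pieces independently and uniformly into $m$ bins.

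For a set $T$ of $s$ bins, let $Z_T$ be the set of indices all of whose pieces land in $T$. For fixed $T$, the events $i\in Z_T$ are independent and have probabilities $55^{-\lfloor w_i\rfloor}\le e^{-2w_i}$. Therefore
$$\mathbb E\,e^{w(Z_T)}\le\prod_i(1+e^{-w_i})\le e^W.$$
There are $\binom ms\le(55e)^s\le e^{11W}$ choices of $T$, so $\mathbb E\sum_Te^{w(Z_T)}\le e^{12W}$. We may thus fix an outcome in which $w(Z_T)\le12W$ for every $T$.

Let $R_t$ be the set of indices with a piece in bin $t$. Let $\mu_{t,i}$ be the total size of the pieces of $i$ in that bin, and put $f_t(x)=\sum_{i\in R_t}\mu_{t,i}x_i$. Apply Lemma 8 to every bin. This gives $3m\le330W$ extensions.

Consider a passing pair with $w\cdot(y-x)\le W$. Then
$$\sum_t\big(f_t(y)-f_t(x)\big)=w\cdot(y-x)\le W.$$
A bin contributes zero if $x,y$ agree on $R_t$, and more than $1/2$ otherwise. So the bins of the second kind lie in some set $T$ of $s$ bins. Every $i$ with $x_i\ne y_i$ belongs to $Z_T$, which proves the bound. ∎

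**Lemma 10.** The poset $\mathcal D(N,\kappa)$ has a family of $O(\log\kappa)$ linear extensions with the following property. If $(a,b)$ passes and $b/a=u/v$ in lowest terms, then $uv\le\kappa^{12}$.

*Proof.* Put $M=\lfloor12\log_2\kappa\rfloor+1$. Let $I$ consist of the pairs $(p,j)$ with $p\le N$ prime and $0\le j<M$. Set $w_{p,j}=4\ln p$ and $W=4\ln\kappa$. Lemma 9 applies, because
$$\sum_{(p,j)\in I}e^{-w_{p,j}}\le13(\log_2\kappa)(\zeta(4)-1)<W.$$

Let $\nu_p(a)$ be the exponent of $p$ in $a$, and define
$$x(a)_{p,j}=\left\lfloor\frac{\nu_p(a)+j}{M}\right\rfloor.$$
Successive increases of $\nu_p(a)$ by one increase these $M$ coordinates one at a time, in cyclic order. This has two consequences.

1. We have $\sum_jx(a)_{p,j}=\nu_p(a)$. The map $a\mapsto x(a)$ is injective and order-preserving, and $w\cdot x(a)=4\ln a$.
2. With $\delta_p=|\nu_p(a)-\nu_p(b)|$, exactly $\min(M,\delta_p)$ indices $j$ satisfy $x(a)_{p,j}\ne x(b)_{p,j}$.

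Pull the extensions of Lemma 9 back along this map. Since $b/a\le\kappa$, every passing pair satisfies
$$\sum_p\min(M,\delta_p)\ln p\le12\ln\kappa.$$
As $M\ln2>12\ln\kappa$, every $\delta_p$ is less than $M$. The left side therefore equals $\ln(uv)$. ∎

## 4. Proof of Theorem 2

After Lemmas 9 and 10, so few differences remain possible that a short fingerprint decides comparability. We read the fingerprint using a standard device; compare [MMT].

**Lemma 11.** Let $V$ be finite and $h:V\to\{0,1\}^s$. There are $3s+2$ linear orders on $V$ such that the pattern of $(x,y)$ determines whether $x=y$ and, if $x\ne y$, determines both $h(x)$ and $h(y)$.

*Proof.* Fix a linear order $L$. Together with its reverse, it detects equality.

For each bit, let $V_0,V_1$ be its two classes, each ordered by $L$. Take the concatenations $V_0V_1$, $V_1V_0$ and $V_0V_1^*$, where the star denotes reversal. Let $x\ne y$. The first two orders disagree on $(x,y)$ exactly when $x,y$ lie in different classes, and then the first order identifies the classes. Otherwise, the first and third orders agree exactly when the common class is $V_0$. ∎

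### Part (a)

The sets between $[k]$ and $[k+r]$ form a copy of $\mathcal B_r$. Boolean dimension is monotone under taking subposets, so Theorem 1 gives the lower bound.

For the upper bound, identify sets with their indicator vectors. Apply Lemma 9 with all weights equal to $\omega=\ln(en/r)\ge1$ and with $W=r\omega$. This is allowed because $ne^{-\omega}=r/e\le W$. For every passing pair $(A,B)$ in the band, the difference $1_B-1_A$ belongs to
$$\mathcal Z=\{z\in\{-1,0,1\}^n:|\operatorname{supp}z|\le12r\}.$$
We have $|\mathcal Z|\le e^{13W}$, since
$$|\mathcal Z|e^{-12W}\le\sum_{z\in\{-1,0,1\}^n}e^{-\omega|\operatorname{supp}z|}=(1+2e^{-\omega})^n\le e^W.$$

Choose a prime $Q$ with $|\mathcal Z|^2<Q\le2|\mathcal Z|^2$. Distinct members of $\mathcal Z$ remain distinct modulo $Q$, so a uniformly random linear form over $\mathbb F_Q$ takes the same value on a given two of them with probability $1/Q$. Hence some linear form $h$ is injective on $\mathcal Z$. Add the $O(W)$ orders of Lemma 11 for the map $A\mapsto h(1_A)$.

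The pattern of $(A,B)$ now decides inclusion. Equality is detected. If the pair does not pass the extensions, then $A\not\subseteq B$. If a pair of distinct sets passes, then $h(1_B)-h(1_A)$ determines $1_B-1_A$. We have used $O(W)$ orders in total.

### Part (b)

Since $\lceil N/\kappa\rceil\le2N/\kappa$, multiplication by $\lceil N/\kappa\rceil$ gives an embedding
$$\mathcal D_{\lfloor\kappa/2\rfloor}\hookrightarrow\mathcal D(N,\kappa).\tag{5}$$
By the prime number theorem, the product of the first $t$ primes is at most $\kappa/2$ for some $t=(1+o(1))\psi(\kappa)$. Its divisors form a copy of $\mathcal B_t$, so Theorem 1 gives the lower bound.

For the upper bound, choose a prime $Q$ with $\kappa^{13}<Q\le2\kappa^{13}$. Let $h(a)\in\mathbb F_Q^\times$ be the residue of $a/Q^{\nu_Q(a)}$. Take the extensions of Lemma 10 and the orders of Lemma 11 for $h$. There are $O(\log\kappa)$ of them.

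As before, only passing pairs of distinct elements remain to be decided. For such a pair write $b/a=u/v$ in lowest terms, so that $uv\le\kappa^{12}$. Then $Q$ divides neither $u$ nor $v$, and $h(b)v=h(a)u$ in $\mathbb F_Q$. We claim that
$$a\mid b\iff h(b)=c\,h(a)\text{ for some integer }c\text{ with }1\le c\le\kappa.$$
If $a\mid b$, take $c=b/a$. Conversely, the right side gives $u\equiv cv\pmod Q$. Both $u$ and $cv$ lie in $[1,\kappa^{13}]$, so $u=cv$ and $b=ca$. Thus the pattern determines divisibility. ∎

## 5. Proof of Theorem 3

We use the polynomial construction of cover-free families [KS, EFF]. Souza and Versteegen [SV] apply it separately to about $\log\log\log N$ ranges of primes. Giving larger primes priority lets one application handle all ranges.

**Lemma 12.** Let $q$ be prime. For every $N$, there are $q^2$ linear extensions of $\mathcal D_N$ with the following property. If $b/a=u/v$ in lowest terms, with $v>1$ and $u<q^q$, then $b$ precedes $a$ in one of them.

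*Proof.* For each prime $p\le N$, let $g_p\in\mathbb F_q[t]$ have the base-$q$ digits of $p$ as its coefficients. These polynomials are distinct, and $\deg g_p=\lfloor\log_qp\rfloor$.

For $(\alpha,\beta)\in\mathbb F_q^2$, list first the primes with $g_p(\alpha)=\beta$, in decreasing order, and then the remaining primes. Order the integers in $[N]$ lexicographically by their exponents along this list. This is a linear extension of $\mathcal D_N$.

Given $a,b$ as in the statement, fix a prime $p\mid v$. For each prime $p'\mid u$ with $p'>p$, the nonzero polynomial $g_{p'}-g_p$ has degree at most $\log_qp'$. Together these polynomials have at most $\log_qu<q$ roots. Choose $\alpha\in\mathbb F_q$ that is a root of none of them, and put $\beta=g_p(\alpha)$.

Every prime $p'$ before $p$ in the corresponding list satisfies $p'>p$ and $g_{p'}(\alpha)=g_p(\alpha)$, so it does not divide $u$. Hence the first prime in the list at which the exponents of $a$ and $b$ differ divides $v$. Thus $b$ precedes $a$. ∎

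By the prime number theorem, the least prime $q$ with $q^q>N$ is $(1+o(1))\psi(N)$. In $\mathcal D_N$ we always have $u\le N$. So Lemma 12 reverses every pair with $a\nmid b$, and $\dim\mathcal D_N\le(1+o(1))\psi(N)^2$.

For $\mathcal D(N,\kappa)$, take the least prime $q$ with $q^q>\kappa^{12}$, so that $q=O(\psi(\kappa))$. Use the extensions of Lemma 10 together with the restrictions of those of Lemma 12. A pair with $a\nmid b$ either fails the first family, or has $u\le\kappa^{12}$ and is reversed by the second. Therefore
$$\dim\mathcal D(N,\kappa)\le q^2+O(\log\kappa)=O(\psi(\kappa)^2).$$
The matching lower bound follows from (1) and (5). ∎
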